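\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rm}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CD}{\mathcal D}

\begin{document}

\title{Nash spheres are circle surgeries on $S^1\times S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without handle diagrams, that every one of Nash's
homotopy $4$-spheres is diffeomorphic to $S^4$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

In \cite{n}, Nash obtained homotopy $4$-spheres $\Sigma_{p,q,r,s}$, for
$p,q,r,s\in\Z$, by four log transforms on the double of $T_0^2\times T_0^2$,
where $T_0^2$ is the punctured torus. Akbulut \cite{a} and, independently,
Tange \cite{t} showed that they are standard. Both proofs draw a handlebody for
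one half, turn it upside down, carry the dual $2$-handles through the gluing
map, and simplify the resulting diagram. Here we avoid all of these steps. The
point is that Nash's tori miss one of the four $2$-handles of
$T_0^2\times T_0^2$. Deleting this handle from both halves undoes a surgery on a
circle. What remains can be cut into two pieces, each of which is
$T^2\times D^2$ by a single $3$-dimensional handle cancellation. First homology
then forces their union to be $S^1\times S^3$ and the circle to be a generator.
We never have to compute the gluing map, the position of the circle, or its
framing.

Some ingredients have appeared before. Nash \cite[\S4]{n}, crediting
Akhmedov, Baykur and Park, views his log transforms as Dehn surgeries times a
circle (see also \cite{b}). Tange's proof ends by recognizing the diagram of
$\Sigma_{p,q,r,s}$, when one parameter is zero, as a circle surgery on
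$S^1\times S^3$. The recognition of $S^1\times S^3$ in Lemma~\ref{hopf} is
essentially Zentner's result \cite{z} on log transforms of the Hopf surface; we
include its proof.

\section{Log transforms and circle surgery}

Homology has integer coefficients, and corners are rounded without comment.
(All our pieces are polyhedra, so the cutting and pasting can also be read in
the PL category, which agrees with the smooth one in these dimensions.)

We use the following standard fact (cf.\ \cite[\S8.3]{gs}): \emph{the result of
gluing $T^2\times D^2$ to a boundary component $T^3$ of a $4$-manifold depends
only on the class of $\mathrm{pt}\times\partial D^2$ in $H_1(T^3)$.} It holds
because every diffeomorphism of $T^3$ is isotopic to a linear one, and the
linear ones preserving this class extend over $T^2\times D^2$.

Let $T=x\times y$ be a product of simple closed curves in a product of oriented
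surfaces. Then $H_1(\partial\nu T)$ has a basis consisting of the meridian
$\mu$ and the product push-offs of $x$ and $y$. The \emph{$p$ log transform
along $T$ in the direction $x$} replaces $\nu T$ by a copy of $T^2\times D^2$
with $[\partial D^2]=p\mu+x$. Sign conventions will play no role. If the second
surface is an annulus $I\times S^1$ and $y=\{t\}\times S^1$, this operation is
an integral Dehn surgery on the knot $x\times\{t\}$, multiplied by $S^1$.

\begin{Lem}\label{hopf}
Let $Z$ be a union of two copies of $T^2\times D^2$ along their boundaries, and
let $\Sigma$ be obtained from $Z$ by surgery on a circle $\gamma$. If
$H_1(\Sigma)=0$, then $\Sigma$ is diffeomorphic to $S^4$.
\end{Lem}

\begin{proof}
Let $m,m'\in H_1(T^3)=\Z^3$ be the classes of $\partial D^2$ from the two
sides, so that $H_1(Z)=\Z^3/\langle m,m'\rangle$, and let $g\in\Z^3$ represent
$[\gamma]$. Since $\Z^3/\langle g,m,m'\rangle=H_1(\Sigma)=0$, the classes
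$g,m,m'$ form a basis. Taking them as the three circle factors of $T^3$, the
fact above gives
\[
Z\cong S^1\times\big((D^2\times S^1)\cup(S^1\times D^2)\big)=S^1\times S^3 .
\]
The circle $\gamma$ generates $\pi_1(Z)=\Z$. Homotopic circles in a
$4$-manifold are isotopic, so we may assume $\gamma=S^1\times\mathrm{pt}$, with
exterior $S^1\times D^3$. The two framings of $\gamma$ differ by a twist
$(\theta,v)\mapsto(\theta,\rho_\theta v)$ of $S^1\times S^2$, with
$\rho_\theta\in SO(3)$, and this twist extends over the exterior. So for either
framing
\[
\Sigma\cong(S^1\times D^3)\cup(D^2\times S^2)=\partial(D^2\times D^3)=S^4.
\qedhere
\]
\end{proof}

\section{A description of the double of $T_0^2\times T_0^2$}\label{double}

Put $F=T_0^2$ and $I=[0,1]$, and let $a,b\subset F$ be the standard curves
meeting once. Write $F=A\cup B$, where $A=I\times S^1$ is an annulus with core
$a$, and $B$ is a band joining the two boundary circles of $A$. The curve $b$
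crosses $A$ along $I\times\mathrm{pt}$ and runs once over $B$. In the second
factor of $F\times F$ the curves $a,b$ are called $c,d$. Nash's tori $a\times c$
and $b\times c$ are made disjoint by using two parallel copies of $c$. Thus they
lie in $F\times A=(F\times I)\times S^1$, as
\[
T_a=K_a\times S^1,\quad T_b=K_b\times S^1,\qquad\text{where}\quad
K_a=a\times\{\tfrac13\},\quad K_b=b\times\{\tfrac23\}.
\]

Write $\CD(Y)=Y_+\cup_\partial Y_-\cong\partial(Y\times I)$ for the double of
$Y$, and $P_\pm$ for the two copies of a subset $P\subset Y$. The product
$B\times B$ of two $1$-handles is a $2$-handle, and $F\times F$ is the result of
attaching it to
\[
N=(A\times A)\cup(B\times A)\cup(A\times B).
\]
Multiplying by $I$ makes it a $5$-dimensional $2$-handle, attached to
$N\times I$ within $\partial N\times I$. Hence
\begin{equation}\label{surgery}
\CD(F\times F)\ \text{is obtained from}\ \CD(N)\
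\text{by surgery on a circle}\ \gamma\subset\partial N .
\end{equation}

Both doubles carry the involution $\sigma\colon(x,y)_\pm\mapsto(y,x)_\mp$. The
closed manifold $\CD(N)$ consists of six blocks with disjoint interiors, which
we sort into two groups:
\begin{align*}
U&=(A\times A)_+\cup(B\times A)_+\cup(B\times A)_-\,,\\
\sigma U&=(A\times A)_-\cup(A\times B)_-\cup(A\times B)_+\,.
\end{align*}
The first two blocks of $U$ make up $(F\times A)_+$. The third meets them
exactly in
\[
(B\times A)\cap\partial N=\big((B\cap\partial F)\times A\big)\cup(B\times\partial A);
\]
note that all of $B\times\partial A$ lies in $\partial N$, because $B\times B$
has been deleted. This set equals $R\times S^1$, where
$R=((B\cap\partial F)\times I)\cup(B\times\partial I)$ is the annulus in which
the $1$-handle $B\times I$ of $F\times I$ meets $\partial(F\times I)$. Therefore
\begin{equation}\label{split}
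U=M\times S^1,\qquad\text{where}\quad M=(F\times I)\cup_R(B\times I).
\end{equation}
In other words, $M$ is $F\times I$ with a $3$-dimensional $2$-handle $h$ (the
second copy of $B\times I$) attached along the belt circle $\beta$ of its
$1$-handle $B\times I$. In particular $U$ and $\sigma U$ are compact
$4$-manifolds. Since each is the closure of the complement of the other,
$\CD(N)$ is their union along their boundaries.

\begin{Lem}\label{solid}
Any integral Dehn surgery on $K_b$ turns $M$ into a solid torus with core $K_a$.
\end{Lem}

\begin{proof}
Let $C\subset A$ be the rectangle joining the two ends of $B$ along $b$, so that
$B\cup C$ is an annulus with core $b$. Then $F\times I$ is the union of
\[
V_a=\big(A\times[0,\tfrac12]\big)\cup\big(\overline{A\setminus C}\times[\tfrac12,1]\big),
\qquad
V_b=\big((B\cup C)\times[\tfrac12,1]\big)\cup\big(B\times[0,\tfrac12]\big).
\]
Each of these is a thickened annulus with a ball glued on along a disk, so they
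are solid tori, with cores $K_a$ and $K_b$. They meet in a disk, namely
$C\times\{\frac12\}$ with a vertical flap on each of its four sides. The circle
$\beta$ is a meridian of $V_b$ and misses this disk. So $M$ is the boundary
connected sum $V_a\,\natural\,(V_b\cup h)$.

Integral surgery on the core of $V_b$ gives a solid torus whose meridian meets
the old meridian $\beta$ once. The $2$-handle $h$ cancels the $1$-handle of this
solid torus, so the summand $V_b\cup h$ becomes a $3$-ball.
\end{proof}

\section{Nash spheres are diffeomorphic to $S^4$}

Following \cite{n} and \cite{a}, perform on $F\times F$ the $p$ log transform
along $T_a$ in the direction $a$ and the $q$ log transform along $T_b$ in the
direction $b$, and call the result $X_{p,q}$. With $\phi(x,y)=(y,x)$ the flip of
$\partial(F\times F)$, Nash's manifolds are
\[
\Sigma_{p,q,r,s}=X_{p,q}\cup_\phi-X_{r,s}.
\]

\begin{Thm}
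$\Sigma_{p,q,r,s}$ is diffeomorphic to $S^4$ for all $p,q,r,s\in\Z$.
\end{Thm}

\begin{proof}
Regard $T_a,T_b$ as lying in $(F\times F)_+$. Since the flip extends over
$F\times F$, the manifold $\Sigma=\Sigma_{p,q,r,s}$ is obtained from
$\CD(F\times F)$ by the $p,q,r,s$ log transforms along
$T_a,T_b,\sigma T_a,\sigma T_b$, in the directions $a,b,\sigma a,\sigma b$.
These tori lie in the interiors of $N_\pm$, away from $\gamma$. So by
\eqref{surgery}, $\Sigma$ is a circle surgery on the manifold $Z$ obtained from
$\CD(N)=U\cup_\partial\sigma U$ by the same four log transforms.

The first two take place inside $U$. By \eqref{split} and Lemma~\ref{solid}, the
one along $T_b=K_b\times S^1$ turns $U$ into $T^2\times D^2$ with core $T_a$.
The one along this core then gives $T^2\times D^2$ again. By symmetry, the other
two turn $\sigma U$ into $T^2\times D^2$. Thus $Z$ is a union of two copies of
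$T^2\times D^2$ along their boundaries.

By Lemma~\ref{hopf} it remains to see that $H_1(\Sigma)=0$. This is part of
Nash's theorem that $\Sigma$ is a homotopy sphere, and here is a direct check.
Let $a',b'\subset F$ be parallel push-offs of $a,b$. The torus $b'\times d$
meets $T_a$ once and misses $T_b$, while $a'\times d$ meets $T_b$ once and
misses $T_a$. So both meridians are null-homologous in the exterior $E$ of
$T_a\cup T_b$ in $F\times F$, and $H_1(E)=H_1(F\times F)$ has basis $a,b,c,d$.
The two fillings kill $a$ and $b$. Hence $H_1(X_{p,q})$ and $H_1(X_{r,s})$ are
each generated by the curves $\mathrm{pt}\times c$ and $\mathrm{pt}\times d$,
with $\mathrm{pt}\in\partial F$. The flip takes these curves to
$a\times\mathrm{pt}$ and $b\times\mathrm{pt}$, which are null-homologous in the
other half. By Mayer--Vietoris, $H_1(\Sigma)=0$.
\end{proof}

\begin{Rm}
The gluing maps along $T_a$ and $\sigma T_a$ were used only to compute $H_1$.
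If these two tori are reglued by arbitrary diffeomorphisms of $T^3$, the same
proof shows that the result is $S^4$ whenever its first homology vanishes.
\end{Rm}

\end{document}
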